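\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Fam}{\mathbf{Fam}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\tto}{\Rightarrow}
\newcommand{\cells}[2]{\langle #1,\, #2\rangle}
\DeclareMathOperator*{\colim}{colim}
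\DeclareMathOperator{\Aut}{Aut}

\title[The adjoint functor theorem characterises distributivity]{The adjoint functor theorem characterises\\distributivity of lax-idempotent pseudomonads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Adjoint functor theorem, lax-idempotent pseudomonad, pseudodistributive law, weak adjoint, polyadjoint}
\subjclass[2020]{18D70, 18A40, 18C15, 18D20, 18N10}

\begin{document}

\begin{abstract}
For arbitrary lax-idempotent pseudomonads $R$ and $I$ on a 2-category, we determine exactly when adjointness relative to $I$ decomposes into cocontinuity and a size condition. For a suitable notion of cocontinuity, the adjoint functor theorem of Arkor, Di Liberti, and Loregian extends to 1-cells with arbitrary codomain and to pseudomonads $I$ that are not locally fully faithful. In this form it holds if and only if $R$ distributes over $I$. With a weaker size condition, it holds if and only if $I$ satisfies a flatness condition, and its sufficiency direction holds unconditionally. We obtain an enriched $\Phi$-adjoint functor theorem whenever $\Phi$-colimits commute with $\Psi$-limits. Finally, answering a question of the same authors, we show that neither Kainen's weak adjoint functor theorem nor the polyadjoint functor theorem arises from a pseudodistributive law of lax-idempotent pseudomonads on $\CAT$, and we deduce both from our theorem.
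\end{abstract}

\maketitle

\section{Introduction}

An adjoint functor theorem expresses an adjointness property of a functor as the conjunction of two properties that are easier to verify: the preservation of some class of colimits, and a constraint on size. Arkor, Di Liberti, and Loregian~\cite{ADL} showed that many such theorems have a common 2-categorical source, namely a pseudodistributive law between two lax-idempotent pseudomonads. In this paper we ask how much of that structure is needed, and give necessary and sufficient conditions (Theorem~\ref{main}).

The answer has a formal side and a concrete side.
\begin{enumerate}
\item In an arbitrary 2-category, two of the hypotheses of \cite{ADL} may be discarded. The pseudodistributive law then becomes \emph{equivalent} to the adjoint functor theorem. It may in turn be weakened to a flatness condition if the size constraint is weakened too.
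\item For ordinary and enriched categories, we obtain adjoint functor theorems for classes of colimits that do not distribute over one another (Corollary~\ref{weights}). We also account for weak adjoints and polyadjoints, which we prove to be out of reach of pseudodistributive laws (Section~\ref{weak-and-poly}).
\end{enumerate}

\subsection{A brief overview of relative adjoint functor theorems}

Let $\Psi$ be a class of small weights, and write $\Psi A$ for the free cocompletion of a locally small category $A$ under $\Psi$-colimits. A functor $f \colon A \to B$ is \emph{$\Psi$-admissible} if each presheaf $B(f{-},b)$ lies in $\Psi A$. The following is essentially due to Ulmer~\cite{Ulm} for the class of all small weights, and to Tholen~\cite{Tho} in general.

\begin{theorem*}[Ulmer, Tholen]
A functor with $\Psi$-cocomplete domain is left-adjoint if and only if it is $\Psi$-admissible and preserves $\Psi$-colimits.
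\end{theorem*}

Analogous results hold for weaker forms of adjointness, such as multiadjointness. For accessible categories, many of them are treated uniformly by Lack and Tendas~\cite{LT}. To formulate them in a 2-category, one replaces a free cocompletion by a lax-idempotent pseudomonad $I$, and calls a 1-cell $f$ \emph{$I$-admissible} if $If$ is left-adjoint~\cite{BF}.

\begin{theorem*}[{Arkor--Di Liberti--Loregian \cite[Theorem~2.16]{ADL}}]
Let $R$ and $I$ be lax-idempotent pseudomonads, and let $f \colon a \to b$ have $R$-cocomplete domain. Assume that
\begin{enumerate}[(i)]
\item $b$ is $R$-cocomplete;
\item $I$ is locally fully faithful;
\item $R$ distributes over $I$.
\end{enumerate}
Then $f$ is $I$-admissible if and only if it is $R$-cocontinuous and $IR$-admissible.
\end{theorem*}

The case $I = 1$ has since been established for $(\infty,2)$-categories by Abell\'an and Blom~\cite[Theorem~6.1]{AB}, again with cocomplete codomain. Two matters are left open in \cite{ADL}. Its Remark~2.27 suggests that (i) might be avoided by asking $f$ to preserve certain left extensions. Its Remark~2.26 asks whether the theorem captures the weak adjoint functor theorems of Kainen~\cite{Kai} and of Bourke, Lack, and Vok\v{r}\'inek~\cite{BLV}, or an adjoint functor theorem for the polyadjoints of Lamarche~\cite{Lam}.

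\subsection{Adjointness and distributivity}

The condition that $IRf$ be left-adjoint is meaningful whether or not $IR$ is a pseudomonad, and we continue to call it \emph{$IR$-admissibility}. We call $f$ \emph{$IR$-preadmissible} if the right adjoint exists merely on the image of $Ib \to IRb$. Cocontinuity requires more care, since $b$ is no longer a pseudoalgebra. We use a notion of \emph{$(R,I)$-cocontinuity} (Definition~\ref{cocontinuity}), which agrees with $R$-cocontinuity under (i) and (ii), and which is the usual preservation of colimits for free cocompletions of ordinary categories. Preservation of left extensions would not suffice (Example~\ref{five}).

\begin{theorem*}[Theorem~\ref{main}]
Let $R$ and $I$ be any lax-idempotent pseudomonads on a 2-category. Consider the following conditions on a 1-cell $f$ with $R$-cocomplete domain.
\begin{enumerate}[(a)]
\item $f$ is $I$-admissible.
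\item $f$ is $(R,I)$-cocontinuous and $IR$-preadmissible.
\item $f$ is $(R,I)$-cocontinuous and $IR$-admissible.
\end{enumerate}
Then (c) implies (b), and (b) implies (a). Conditions (a) and (b) are equivalent for all such $f$ if and only if $I$ is $R$-flat. Conditions (a) and (c) are equivalent for all such $f$ if and only if $R$ distributes over $I$.
\end{theorem*}

Here \emph{$R$-flatness} means that the unit $a \to Ia$ is $(R,I)$-cocontinuous for each $R$-cocomplete $a$. It is the formal counterpart of the commutation of limits with colimits. The closest precedent for the last assertion is Walker's description of pseudodistributive laws by the preservation of admissibility together with several conditions on left extensions~\cite[Theorem~35]{Wal}, and we use his candidate for the law.

The implications that hold unconditionally yield both Kainen's theorem and the polyadjoint functor theorem (Corollaries~\ref{kainen} and~\ref{poly}). For these, it is essential to do without (iii).

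\begin{theorem*}[Theorem~\ref{no-go}]
No lax-idempotent pseudomonad on $\CAT$ that lifts to categories with small coproducts has the weak left adjoints as its admissible functors, even among coproduct-preserving functors. The same is true for wide pushouts and left polyadjoints.
\end{theorem*}

\section{Cocontinuity, admissibility, and distributivity}

We work in a 2-category $\K$. We write $\cells{g}{h}$ for the set of 2-cells $g \tto h$, denote vertical composition by a dot, and suppress the constraints of pseudofunctors. A 1-cell is \emph{fully faithful} if postcomposition with it is bijective on 2-cells.

\begin{definition}
Let $j \colon x \to y$ be a 1-cell. A 1-cell $h \colon y \to z$ is a \emph{$j$-extension} if the restriction function $\cells{h}{m} \to \cells{hj}{mj}$ is bijective for every $m \colon y \to z$.
\end{definition}

This property is invariant under isomorphism of $h$ and of $j$. If $hj$ is an $i$-extension, then $h$ is a $j$-extension if and only if it is a $ji$-extension. A 2-cell between $j$-extensions is invertible as soon as its restriction along $j$ is.

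\begin{definition}
A pseudomonad $R$ with unit $\rho$ is \emph{lax-idempotent} if each pseudoalgebra structure $\alpha \colon Ra \to a$ is left-adjoint to $\rho_a$ with invertible counit. In this case:
\begin{enumerate}
\item an object $a$ is \emph{$R$-cocomplete} if it admits a pseudoalgebra structure, equivalently if $\rho_a$ has a left adjoint with invertible counit;
\item a 1-cell $f$ between $R$-cocomplete objects $(a,\alpha)$ and $(b,\beta)$ is \emph{$R$-cocontinuous} if it is a pseudomorphism, equivalently if the mate $\bar f \colon \beta\, Rf \tto f\alpha$ of $Rf\,\rho_a \cong \rho_b f$ is invertible.
\end{enumerate}
For any pseudofunctor $I$ with domain $\K$, a 1-cell $f$ is \emph{$I$-admissible} if $If$ is left-adjoint.
\end{definition}

We use the following standard facts about a lax-idempotent pseudomonad $R$ with multiplication $\mu$; see \cite{Koc,Mar,MW}.
\begin{enumerate}[(F1)]
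\item There are adjunctions $R\rho_x \dashv \mu_x \dashv \rho_{Rx}$, the first with invertible unit and the second with invertible counit. In particular, $R\rho_x$ and $\rho_{Rx}$ are fully faithful, as are their images under any pseudofunctor.
\item Every 1-cell $Rg$ is $R$-cocontinuous, as is every left adjoint between $R$-cocomplete objects. The $R$-cocontinuous 1-cells are closed under composition and isomorphism.
\item For $c$ an $R$-cocomplete object, $h \colon Rx \to c$ is $R$-cocontinuous if and only if it is a $\rho_x$-extension. Every 1-cell $x \to c$ is isomorphic to $h\rho_x$ for some such $h$.
\item A 1-cell $f \colon a \to b$ between $R$-cocomplete objects is $R$-cocontinuous if and only if $f\alpha$ is a $\rho_a$-extension.
\end{enumerate}
The last follows from (F2) and (F3), because $\bar f \rho_a$ is always invertible.

From now on, $R$ is a lax-idempotent pseudomonad, and $\alpha$ denotes the structure of an $R$-cocomplete object $a$. Unless we say otherwise, $I$ is a second lax-idempotent pseudomonad, with unit $\iota$.

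\begin{definition}
$R$ \emph{distributes over} $I$ if the following hold.
\begin{enumerate}[(D1)]
\item $Ia$ is $R$-cocomplete whenever $a$ is.
\item $\iota_a \colon a \to Ia$ is $R$-cocontinuous whenever $a$ is $R$-cocomplete.
\item $Ig$ is $R$-cocontinuous whenever $g$ is.
\end{enumerate}
\end{definition}

These conditions say precisely that $I$ lifts to the 2-category of $R$-pseudoalgebras, which is the definition used in \cite{ADL}. Indeed, pseudomorphism structures are unique, every 2-cell between pseudomorphisms is an algebra 2-cell, and the multiplication of $I$ is left-adjoint, hence $R$-cocontinuous. Such a lifting exists if and only if there is a pseudodistributive law $RI \tto IR$ \cite[Theorem~35]{Wal}.

The next lemma goes back to Bunge and Funk~\cite[\S1]{BF}.

\begin{lemma}\label{extension}
Let $u \colon x \to y$ be a 1-cell with $Iu \dashv s$. Then $s$ is $I$-cocontinuous. For each $I$-cocontinuous $h \colon Ix \to e$, the 2-cell $h\iota_x \tto hs\,Iu\,\iota_x \cong hs\iota_y u$ exhibits $hs\iota_y$ as a left extension of $h\iota_x$ along $u$.
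\end{lemma}

\begin{proof}
Let $\mu$ be the multiplication of $I$. Taking right adjoints in $IIu\,I\iota_x \cong I\iota_y\,Iu$ gives $\mu_x\,Is \cong s\mu_y$. Hence $s \cong \mu_x\,Is\,I\iota_y$ is $I$-cocontinuous. By (F3), each 1-cell $y \to e$ is isomorphic to one of the form $m\iota_y$, and
\[\cells{hs\iota_y}{m\iota_y} \cong \cells{hs}{m} \cong \cells{h}{m\,Iu} \cong \cells{h\iota_x}{m\iota_y u}. \qedhere\]
\end{proof}

To speak of cocontinuity when the codomain is not cocomplete, we describe colimits by absolute liftings, in the spirit of Street and Walters~\cite{SW}.

\begin{definition}\label{cocontinuity}
Let $I \colon \K \to \mathcal L$ be any pseudofunctor, and let $f \colon a \to b$ have $R$-cocomplete domain. Denote by $\kappa_f$ the 2-cell $Rf \tto Rf\,\rho_a\alpha \cong \rho_b f\alpha$ obtained from the unit of $\alpha \dashv \rho_a$.
\begin{enumerate}
\item $f$ is \emph{$(R,I)$-cocontinuous} if $I\kappa_f$ is an absolute left lifting. That is, for all $p \colon z \to IRa$ and $q \colon z \to Ib$, the following function is bijective.
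\[K_f \colon \cells{If\,I\alpha\,p}{q} \to \cells{IRf\,p}{I\rho_b\,q} \qquad \zeta \mapsto I\rho_b\,\zeta \cdot I\kappa_f\,p\]
\item $f$ is \emph{$IR$-preadmissible} if $I\rho_b$ has an absolute right lifting through $IRf$. That is, there is a 1-cell $n \colon Ib \to IRa$ with natural bijections $\cells{p}{nq} \cong \cells{IRf\,p}{I\rho_b\,q}$.
\end{enumerate}
A lax-idempotent pseudomonad $I$ on $\K$ is \emph{$R$-flat} if $\iota_a$ is $(R,I)$-cocontinuous for every $R$-cocomplete object $a$.
\end{definition}

Here and below, \emph{natural} means natural in $p$ and $q$ and compatible with precomposition by 1-cells $z' \to z$. If $IRf \dashv s$, then $f$ is $IR$-preadmissible, with $n = s\,I\rho_b$.

\begin{lemma}\label{comparison}
A 1-cell $f$ between $R$-cocomplete objects is $(R,I)$-cocontinuous if and only if $I\bar f$ is invertible.
\end{lemma}

\begin{proof}
After transposing under $I\beta \dashv I\rho_b$, the function $K_f$ becomes precomposition with $I\bar f\,p$.
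\end{proof}

When a 1-cell $f \colon a \to b$ with $R$-cocomplete domain is fixed, we abbreviate as follows.
\[\begin{tikzcd}[sep=large]
IRa \arrow[r,"{w \,=\, IRf}"] \arrow[dr,phantom,"\cong"] & IRb \\
Ia \arrow[u,"{j \,=\, I\rho_a}"] \arrow[r,"{v \,=\, If}"'] & Ib \arrow[u,"{k \,=\, I\rho_b}"']
\end{tikzcd}\]
We write $\phi \colon wj \tto kv$ for the isomorphism, put $\ell = I\alpha$, and write $\eta$ for the unit of $\ell \dashv j$, whose counit is invertible. Thus $K_f(\zeta) = k\zeta \cdot \phi\ell p \cdot w\eta p$.

Our first step needs no compatibility between $R$ and $I$. It develops the argument of \cite[Lemmas~2.7 and~2.11]{ADL}, where a right adjoint is likewise transported along a reflection.

\begin{proposition}\label{sufficiency}
Let $I \colon \K \to \mathcal L$ be any pseudofunctor, and let $f \colon a \to b$ be $(R,I)$-cocontinuous. The following are equivalent.
\begin{enumerate}
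\item $f$ is $I$-admissible.
\item $f$ is $IR$-preadmissible.
\end{enumerate}
In this case $If \dashv I\alpha\,n$, for any $n$ as in Definition~\ref{cocontinuity}.
\end{proposition}

\begin{proof}
(1) $\implies$ (2). If $v \dashv r$, then $\cells{p}{jrq} \cong \cells{v\ell p}{q} \cong \cells{wp}{kq}$ naturally.

(2) $\implies$ (1). We have natural bijections $\cells{v\ell p}{q} \cong \cells{wp}{kq} \cong \cells{p}{nq}$. Since $\ell\eta$ is invertible, precomposition with $\eta p$ is therefore a bijection $\cells{j\ell p}{n} \to \cells{p}{n}$ for each $p \colon Ib \to IRa$. So $n$ is orthogonal to all units of the reflection of $\mathcal L(Ib,IRa)$ onto $\mathcal L(Ib,Ia)$, which means that $\eta n \colon n \tto j\ell n$ is invertible. Consequently, naturally in $m$ and $q$,
\[\cells{vm}{q} \cong \cells{v\ell jm}{q} \cong \cells{jm}{nq} \cong \cells{jm}{j\ell nq} \cong \cells{m}{\ell nq}. \qedhere\]
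\end{proof}

We turn to the necessity of cocontinuity, beginning with the flat case.

\begin{lemma}\label{flat}
If $I$ is $R$-flat, then every $I$-admissible 1-cell $f \colon a \to b$ with $R$-cocomplete domain is $(R,I)$-cocontinuous.
\end{lemma}

\begin{proof}
Given $g \colon a \to c$, $h \colon c \to c'$, and a 2-cell $\delta \colon Ih\,q \tto q'$, pseudonaturality of $\rho$ gives a commutative square
\[\begin{tikzcd}[column sep=large]
{\cells{Ig\,I\alpha\,p}{q}} \arrow[r,"K_g"] \arrow[d] & {\cells{IRg\,p}{I\rho_c\,q}} \arrow[d] \\
{\cells{Ih\,Ig\,I\alpha\,p}{q'}} \arrow[r,"K_{hg}"'] & {\cells{IRh\,IRg\,p}{I\rho_{c'}\,q'}}
\end{tikzcd}\]
The left-hand function applies $Ih$ and composes with $\delta$. The right-hand function applies $IRh$ and composes with $IRh\,I\rho_c\,q \cong I\rho_{c'}\,Ih\,q \tto I\rho_{c'}\,q'$.

Let $If \dashv r$. First take $g = \iota_a$ and $h = If$, with $q'$ arbitrary, $q = Ir\,q'$, and $\delta$ given by the counit of $Ih \dashv Ir$. The vertical functions are bijective: they are the transpositions for $Ih \dashv Ir$ and, modulo $I\rho_c\,Ir \cong IRr\,I\rho_{c'}$, for $IRh \dashv IRr$. The top is bijective by flatness. Hence $If\,\iota_a \cong \iota_b f$ is $(R,I)$-cocontinuous.

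Next take $g = f$ and $h = \iota_b$, with $q$ arbitrary and $\delta$ an identity. The bottom is bijective by the previous paragraph, and the left is bijective by (F1). To conclude that $K_f$ is bijective, it suffices to show that the right is injective, that is, that $IR\iota_b$ acts injectively on 2-cells with codomain $I\rho_b\,q$.

For any $R$-cocomplete object $(c,\gamma)$, and any $p' \colon z \to IRc$ and $q' \colon z \to Ic$, the composite
\[\cells{I\gamma\,p'}{q'} \cong \cells{p'}{I\rho_c\,q'} \xrightarrow{IR\iota_c} \cells{IR\iota_c\,p'}{IR\iota_c\,I\rho_c\,q'} \cong \cells{IR\iota_c\,p'}{I\rho_{Ic}\,I\iota_c\,q'}\]
is given by applying the fully faithful 1-cell $I\iota_c$ and then the bijection $K_{\iota_c}$. So $IR\iota_c$ acts injectively on 2-cells whose codomain is isomorphic to some $I\rho_c\,q'$. Take $c = Rb$. The 1-cell $IR\rho_b$ is fully faithful by (F1), and $IR\rho_b\,I\rho_b\,q \cong I\rho_{Rb}\,I\rho_b\,q$. Therefore
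\[IR\iota_{Rb} \circ IR\rho_b \cong IRI\rho_b \circ IR\iota_b\]
acts injectively on 2-cells with codomain $I\rho_b\,q$, and hence so does $IR\iota_b$.
\end{proof}

In the distributive case we obtain more. The first conclusion below is \cite[Proposition~42]{Wal}; we prove it again because the construction of the adjoint also gives the second.

\begin{lemma}\label{necessity}
If $R$ distributes over $I$, then every $I$-admissible 1-cell $f \colon a \to b$ with $R$-cocomplete domain is $IR$-admissible and $(R,I)$-cocontinuous.
\end{lemma}

\begin{proof}
Each object $IRy$ is $R$-cocomplete by (D1). Call $h \colon IRx \to IRy$ \emph{good} if $h$ is $I$-cocontinuous and $h\iota_{Rx}$ is $R$-cocontinuous. By (F3), a good $h$ is an extension along $\iota_{Rx}\rho_x \cong I\rho_x\,\iota_x$, and $h\,I\rho_x$ is an $\iota_x$-extension. Hence a good $h$ is an $I\rho_x$-extension. Identities are good by (D2), and if $h \colon IRx \to IRa$ is good then so is $wh$, by (D3).

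Let $v \dashv r$, with unit $\eta'$ and counit $\varepsilon'$. Using (F3) for $R$ and then for $I$, choose a good $s \colon IRb \to IRa$ with $s\iota_{Rb}\rho_b \cong jr\iota_b$. The 1-cells $jr$ and $sk$ are $I$-cocontinuous, the former by Lemma~\ref{extension}, and they have isomorphic restrictions along $\iota_b$. So there is an invertible 2-cell $\chi \colon jr \tto sk$.

By the first paragraph, $1_{IRa}$ and $w$ are $j$-extensions, while $s$ and $ws$ are $k$-extensions. Define $\eta'' \colon 1 \tto sw$ and $\varepsilon'' \colon ws \tto 1$ by
\[\eta''j = s\phi^{-1} \cdot \chi v \cdot j\eta' \qquad\qquad \varepsilon''k = k\varepsilon' \cdot \phi r \cdot w\chi^{-1}.\]
The triangle identities may be checked after restriction along $j$ and $k$, where the interchange law gives
\begin{align*}
(\varepsilon''w \cdot w\eta'')j &= \phi^{-1} \cdot k\varepsilon'v \cdot \phi rv \cdot wj\eta' = \phi^{-1} \cdot k(\varepsilon'v \cdot v\eta') \cdot \phi = 1, \\
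(s\varepsilon'' \cdot \eta''s)k \cdot \chi &= sk\varepsilon' \cdot \chi vr \cdot j\eta'r = \chi \cdot j(r\varepsilon' \cdot \eta'r) = \chi.
\end{align*}
Thus $w \dashv s$. Finally, the bijection $\cells{v\ell p}{q} \cong \cells{p}{jrq} \cong \cells{p}{skq} \cong \cells{wp}{kq}$ sends $\zeta$ to
\[k\varepsilon'q \cdot \phi rq \cdot wj(r\zeta \cdot \eta'\ell p) \cdot w\eta p = k\zeta \cdot \phi\ell p \cdot w\eta p = K_f(\zeta). \qedhere\]
\end{proof}

Conversely, the conclusion of Lemma~\ref{necessity} for the units of $I$ alone is enough to reconstruct the lifting.

\begin{proposition}\label{converse}
If $\iota_a$ is $IR$-admissible and $(R,I)$-cocontinuous for every $R$-cocomplete object $a$, then $R$ distributes over $I$.
\end{proposition}

\begin{proof}
Fix an $R$-cocomplete object $a$. Write $u = R\iota_a \colon Ra \to RIa$ and $\rho = \rho_{Ia}$, let $Iu \dashv s$, and put
\[\sigma = I\alpha \circ s \circ \iota_{RIa} \colon RIa \to Ia.\]

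\emph{Step 1: there is an isomorphism $\epsilon \colon \sigma\rho \cong 1$.} By Proposition~\ref{sufficiency}, $I\alpha\,s\,I\rho$ is right-adjoint to $I\iota_a$. It is therefore isomorphic to the multiplication $\mu_a$ of $I$, and so $\sigma\rho \cong I\alpha\,s\,I\rho\,\iota_{Ia} \cong \mu_a\iota_{Ia} \cong 1$.

\emph{Step 2: $\iota_a\alpha$ is a $\rho_a$-extension.} For $p \colon z \to Ra$ and $q \colon z \to Ia$, consider the functions
\[\cells{\iota_a\alpha p}{q} \longrightarrow \cells{up}{\rho q} \longrightarrow \cells{\iota_{RIa}up}{\iota_{RIa}\rho q}\]
given by pasting with $\kappa_{\iota_a}$ and by applying $\iota_{RIa}$. Up to the pseudonaturality isomorphisms of $\iota$, their composite applies the fully faithful 1-cell $\iota_{Ia}$ and then the bijection $K_{\iota_a}$ at $(\iota_{Ra}p, \iota_{Ia}q)$. So the composite is bijective. Both functions commute with precomposition by 1-cells. Given $m \colon Ra \to Ia$, comparing the cases $(p,q) = (1,m)$ and $(p,q) = (\rho_a,m\rho_a)$ thus shows that the first of the restriction functions
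\[\cells{\iota_a\alpha}{m} \to \cells{\iota_a\alpha\rho_a}{m\rho_a} \qquad\qquad \cells{u}{\rho m} \to \cells{u\rho_a}{\rho m\rho_a}\]
is a retract of the second. The second is bijective because $u$ is $R$-cocontinuous, and a retract of a bijection is a bijection.

\emph{Step 3: $\sigma$ is a left extension of the identity along $\rho$.} By Lemma~\ref{extension}, there is a 2-cell $\omega \colon \iota_a\alpha \cong I\alpha\,\iota_{Ra} \tto \sigma u$ such that, for every $I$-cocontinuous $h \colon Ia \to e$, the pair $(h\sigma,h\omega)$ is a left extension of $h\iota_a\alpha$ along $u$. Since $1_{Ia}$ is an $\iota_a$-extension, there is a unique $\theta \colon 1 \tto \sigma\rho$ for which $\theta\iota_a$ is the composite
\[\iota_a \cong \iota_a\alpha\rho_a \xRightarrow{\omega\rho_a} \sigma u\rho_a \cong \sigma\rho\iota_a.\]
Suppose that $h$ is $I$-cocontinuous and that $h\iota_a\alpha$ is a $\rho_a$-extension. For each $m \colon RIa \to e$ we then have bijections
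\[\cells{h\sigma}{m} \cong \cells{h\iota_a\alpha}{mu} \cong \cells{h\iota_a\alpha\rho_a}{mu\rho_a} \cong \cells{h\iota_a}{m\rho\iota_a} \cong \cells{h}{m\rho},\]
whose composite is $\psi \mapsto \psi\rho \cdot h\theta$. So $(h\sigma,h\theta)$ is a left extension of $h$ along $\rho$. By Step~2, this applies in particular to $h = 1$.

\emph{Step 4: $\theta$ is invertible.} We adapt the familiar argument of \cite[Lemma~A1.1.1]{Joh}. By Step~3, $\epsilon^{-1} = \psi\rho \cdot \theta$ for some $\psi \colon \sigma \tto \sigma$. Thus
\[(\epsilon \cdot \psi\rho \cdot \epsilon^{-1}) \cdot (\epsilon \cdot \theta) = 1\]
in the monoid $\cells{1_{Ia}}{1_{Ia}}$. This monoid is commutative, so $\epsilon \cdot \theta$ is invertible, and hence so is $\theta$. It follows that $h\sigma$ is a $\rho$-extension for every $h$ as in Step~3.

\emph{Step 5: the lifting.} Since $1_{RIa}$ is a $\rho$-extension, there is a unique $\nu \colon 1 \tto \rho\sigma$ with $\nu\rho = \rho\theta$. Then $\nu$ and $\theta^{-1}$ are the unit and counit of an adjunction $\sigma \dashv \rho$. One triangle identity is the definition of $\nu$. As $\sigma$ is a $\rho$-extension, the other may be checked after restriction along $\rho$, where it reads $\sigma\rho\theta = \theta\sigma\rho$; this follows from the interchange law and the invertibility of $\theta$. This proves (D1), and (D2) follows from Step~2 and (F4).

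Finally, let $g \colon a \to c$ be $R$-cocontinuous. By (D2) for $c$, the 1-cell $Ig\,\iota_a\alpha \cong \iota_c g\alpha$ is $R$-cocontinuous, hence a $\rho_a$-extension. Steps~3 and~4 with $h = Ig$ show that $Ig\,\sigma$ is a $\rho$-extension. By (F4), this proves (D3).
\end{proof}

We can now assemble the main theorem.

\begin{theorem}\label{main}
Let $R$ and $I$ be lax-idempotent pseudomonads on a 2-category. Consider the following conditions on a 1-cell $f \colon a \to b$, where $a$ is $R$-cocomplete and $b$ is arbitrary.
\begin{enumerate}[(a)]
\item $f$ is $I$-admissible.
\item $f$ is $(R,I)$-cocontinuous and $IR$-preadmissible.
\item $f$ is $(R,I)$-cocontinuous and $IR$-admissible.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item (c) implies (b), and (b) implies (a).
\item (a) and (b) are equivalent for all such $f$ if and only if $I$ is $R$-flat.
\item (a) and (c) are equivalent for all such $f$ if and only if $R$ distributes over $I$.
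\end{enumerate}
Moreover, (1) holds for an arbitrary pseudofunctor $I$.
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{sufficiency}. The `if' directions of (2) and (3) are then Lemmas~\ref{flat} and~\ref{necessity}. Each $\iota_a$ is $I$-admissible by (F1). Taking $f = \iota_a$ therefore gives the `only if' direction of (2) by definition, and that of (3) by Proposition~\ref{converse}.
\end{proof}

\begin{corollary}
Suppose that $I$ reflects invertibility of 2-cells, and let $f$ be a 1-cell between $R$-cocomplete objects. If $I$ is $R$-flat, then $f$ is $I$-admissible if and only if it is $R$-cocontinuous and $IR$-preadmissible. If $R$ distributes over $I$, then $f$ is $I$-admissible if and only if it is $R$-cocontinuous and $IR$-admissible.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Lemma~\ref{comparison}.
\end{proof}

For locally fully faithful $I$, the second assertion is \cite[Theorem~2.16]{ADL}.

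\begin{remark}
We retain the cocompleteness of the domain, and some assumption of this kind is unavoidable. The embedding of a category into its Cauchy completion preserves all colimits and induces an equivalence of free small cocompletions, but need not be left-adjoint. On the other hand, allowing arbitrary codomains is essential for the converse in Theorem~\ref{main}(3); see Example~\ref{chain}.
\end{remark}

\subsection{Adjointness and flat weights}

Let $\V$ be a complete and cocomplete symmetric closed monoidal category, and let $\Psi$ and $\Phi$ be classes of small weights. Write $\PP A$ for the $\V$-category of small presheaves on $A$, and $\Phi A$ for the closure of the representables under $\Phi$-colimits. Then $\Phi$ is a lax-idempotent pseudomonad on $\V\text{-}\CAT$, acting on $\V$-functors by left extension $f \mapsto f_!$. Its cocomplete objects and cocontinuous 1-cells are the usual ones (cf.~\cite{KL}).

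\begin{lemma}\label{dictionary}
Let $f \colon A \to B$ be a $\V$-functor with $\Psi$-cocomplete domain. For $b \in B$, let $N_b$ be the presheaf $S \mapsto \PP B(f_!S, B({-},b))$ on $\Psi A$.
\begin{enumerate}
\item $f$ is $\Phi$-admissible if and only if each $B(f{-},b)$ lies in $\Phi A$.
\item If each $N_b$ lies in $\Phi\Psi A$, then $f$ is $\Phi\Psi$-preadmissible.
\item If $f$ preserves $\Psi$-colimits, then it is $(\Psi,\Phi)$-cocontinuous. The converse holds when $\V = \Set$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Yoneda lemma, a right adjoint to $f_!$ must be given by restriction along $f$. Restriction preserves pointwise colimits, so it carries $\Phi B$ into $\Phi A$ just when it carries the representables there.

(2) For $q \in \Phi B$, let $nq$ be the restriction of $(\rho_B)_!q$ along $\Psi f$. This operation preserves pointwise colimits and sends $B({-},b)$ to $N_b$. It therefore takes values in $\Phi\Psi A$, and it has the required universal property.

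(3) The 2-cell $\kappa_f$ induces morphisms $B(f\alpha S,b) \to N_b(S)$, which are invertible for representable $S$. They are invertible for all $S \in \Psi A$ and $b \in B$ just when $f$ preserves $\Psi$-colimits, because $\alpha$ preserves these colimits and $N_b$ sends them to limits. Now $K_f$ is induced by a $\V$-natural family
\[\PP B(f_!\alpha_!p,\,q) \to \PP\Psi B((\Psi f)_!p,\,(\rho_B)_!q),\]
whose components at representable $p$ and $q$ are the morphisms just considered. For representable $p$, both sides preserve colimits in $q$. For any $q$, both sides send colimits in $p$ to limits. So the whole family is invertible when $f$ preserves $\Psi$-colimits. For the converse when $\V = \Set$, take $z = 1$ and representable $p$ and $q$ in Definition~\ref{cocontinuity}.
\end{proof}

Denote by $\Phi[\Psi A]$ the closure of $\Psi A$ in $\PP A$ under $\Phi$-colimits.

\begin{corollary}\label{weights}
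Consider the following conditions on a $\V$-functor $f \colon A \to B$, where $A$ is $\Psi$-cocomplete and $B$ is arbitrary.
\begin{enumerate}[(a)]
\item $f$ is $\Phi$-admissible.
\item $f$ preserves $\Psi$-colimits, and each $B(f{-},b)$ lies in $\Phi[\Psi A]$.
\item $f$ preserves $\Psi$-colimits, and $\Psi f$ is $\Phi$-admissible.
\end{enumerate}
Then (a) and (b) are equivalent for all such $f$ if and only if $\Phi$-colimits commute with $\Psi$-limits in $\V$. Likewise, (a) and (c) are equivalent for all such $f$ if and only if $\Psi$ distributes over $\Phi$.\footnote{Condition (D2) is needed here, although it is not listed among the hypotheses of \cite[Corollary~2.23]{ADL}. When $\Phi = \Psi$ is the class of all small weights, (D1) and (D3) hold, but admissible functors need not preserve colimits.}
\end{corollary}

\begin{proof}
Suppose the commutation holds. Then the presheaves in $\Phi A$ send $\Psi$-colimits to limits, so (a) implies (b). Moreover, $\PP A(S,{-})$ preserves $\Phi$-colimits for each $S \in \Psi A$, since the class of $S$ with this property contains the representables and is closed under $\Psi$-colimits. Hence the class of $F \in \PP A$ for which $\PP A({-},F)|_{\Psi A}$ lies in $\Phi\Psi A$ is closed under $\Phi$-colimits. This class contains $\Psi A$, and therefore $\Phi[\Psi A]$. For $F = B(f{-},b)$, the presheaf in question is $N_b$. So (b) implies (a), by Lemma~\ref{dictionary} and Theorem~\ref{main}(1).

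Conversely, suppose (a) implies (b). Taking $f = \iota_A$, we see that the presheaves in $\Phi A$ send $\Psi$-colimits to limits. Given $\varphi \colon C\op \to \V$ in $\Phi$, let $A = [C,\V]\op$. The presheaf $\varphi * {-} \colon [C,\V] \to \V$ is a $\varphi$-weighted colimit of evaluation functors, which are representable. It therefore lies in $\Phi A$, and so preserves $\Psi$-limits, as required.

If $\Psi$ distributes over $\Phi$, then (D2) says that the presheaves in $\Phi A$ send $\Psi$-colimits to limits, so (a) implies that $f$ preserves $\Psi$-colimits. The rest of the second assertion follows from Lemma~\ref{dictionary}(3) and Theorem~\ref{main}.
\end{proof}

\begin{example}
Let $\V = \Set$, let $\Psi$ be the class for pushouts, and let $\Phi$ be the class for small coproducts. Coproducts commute with pullbacks. Hence a functor from a category with pushouts is left-multiadjoint if and only if it preserves pushouts and each $B(f{-},b)$ is a coproduct of iterated pushouts of representables. There is no distributive law in this case. Indeed, let $C_2 = \{1,t\}$. The one-object groupoid $BC_2$ has pushouts, whereas $\Phi(BC_2)$ is the category of free $C_2$-sets, in which the span formed by $(1,1)$ and $(1,t) \colon C_2 + C_2 \to C_2$ has no cocone.
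\end{example}

\subsection{Weak adjoints and polyadjoints}\label{weak-and-poly}

We now work in the 2-category $\CAT$ of locally small categories. A functor $f \colon A \to B$ is \emph{weakly left-adjoint} if each $B(f{-},b)$ is a quotient of a representable. It is \emph{left-polyadjoint} if each $B(f{-},b)$ is a small coproduct $\coprod_i A({-},a_i)/G_i$, where $G_i \leq \Aut(a_i)$ acts freely on every set $A(x,a_i)$. Either property implies the \emph{solution set condition}, that each $B(f{-},b)$ is a quotient of a small coproduct of representables.

We first show that these notions do not come from pseudodistributive laws. Since we assume nothing about $I$, we must begin by disposing of a degenerate case.

\begin{lemma}\label{dichotomy}
Let $I$ be a lax-idempotent pseudomonad on $\CAT$. Either every $\iota_A$ is faithful, or some small-cocontinuous functor between small-cocomplete categories is $I$-admissible but fails the solution set condition.
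\end{lemma}

\begin{proof}
Suppose $\iota_A$ identifies two distinct morphisms $x \rightrightarrows y$. By pseudonaturality with respect to $A(x,{-})$, the functor $\iota_\Set$ identifies two distinct parallel functions. Composing on both sides, it identifies the two functions $1 \rightrightarrows 2$. Let $B$ be small-cocomplete. By pseudonaturality with respect to the copower functor ${-} \cdot x \colon \Set \to B$, the functor $\iota_B$ identifies the two injections $x \rightrightarrows x + x$ for each $x \in B$, and so identifies all parallel morphisms.

Suppose also that $B$ has a zero object, regarded as a functor $0 \colon 1 \to B$. This is left-adjoint to $B \to 1$ with invertible unit, and $\iota_B$ inverts the components $0 \to x$ of the counit $\varepsilon$. So $I\varepsilon$ is a 2-cell between $\iota_B$-extensions with invertible restriction, and hence is invertible. Thus $I0$ is an equivalence. Consequently, $I$ sends every zero-preserving functor between such categories to an equivalence.

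It remains to find such a functor that is cocontinuous and has no solution set. We use a pointed form of the standard example \cite[\S V.6]{Mac}. Choose a simple group $S_\lambda$ of each infinite cardinality $\lambda$, and define $U \colon \Grp \to \Set_*$ by $UG = \prod_\lambda \Grp(S_\lambda,G)$. The factors with $\lambda > |G|$ are trivial, so $U$ is well defined, and it preserves small limits. The element of $US_\lambda$ that is the identity in position $\lambda$ and trivial elsewhere is not the image of any element of $UG$ with $|G| < \lambda$. Hence $U\op$ fails the solution set condition at the two-element pointed set.
\end{proof}

\begin{lemma}\label{separated}
Let $I$ be a lax-idempotent pseudomonad on $\CAT$ with faithful units, such that $\iota_\Set$ preserves either small coproducts or wide pushouts. Let $A$ have a weakly terminal object, and suppose $A \to 1$ is $I$-admissible. Then, for each $g \colon A \to \Set$ and each non-empty set $X$, the canonical function
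\[\colim_a\, (ga)^X \to (\colim_a\, ga)^X\]
is injective.
\end{lemma}

\begin{proof}
The presheaf $F = \colim_a \Set({-},ga)$ is a quotient of a representable, as $A$ has a weakly terminal object. So the full subcategory $D$ of presheaves on $\Set$ spanned by $F$ and the representables is locally small. Let $i \colon \Set \to D$ be the Yoneda embedding, and let $c_a \colon iga \to F$ be the colimit cocone.

By Lemma~\ref{extension} applied to $A \to 1$, the diagram $\iota_\Set g \cong Ig\,\iota_A$ has a colimit $\lambda_a \colon \iota_\Set ga \to e$, which is preserved by $Ii$. Define functions, natural in $X$, by
\[\Lambda_X \colon FX \to I\Set(\iota_\Set X,e) \qquad [m \colon X \to ga] \mapsto \lambda_a \circ \iota_\Set m.\]
The cocone $(\iota_D c_a)$ induces a morphism $Ii(e) \to \iota_D F$. Its composite with $Ii(\Lambda_X[m])$ is $\iota_D(c_a \circ im)$, modulo $Ii\,\iota_\Set \cong \iota_D i$. Since $\iota_D$ is faithful, $\Lambda_X[m]$ determines $c_a \circ im$, and hence $[m]$. So $\Lambda_X$ is injective.

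A non-empty set $X$ is both the coproduct of its points and their wide pushout under $\varnothing$. Hence the images $\iota_\Set 1 \to \iota_\Set X$ of its points are jointly epimorphic, and $FX \to (F1)^X$ is injective.
\end{proof}

\begin{theorem}\label{no-go}
Let $R$ be the free cocompletion under small coproducts (respectively, wide pushouts). There is no lax-idempotent pseudomonad $I$ on $\CAT$ such that
\begin{enumerate}
\item $R$ distributes over $I$; and
\item an $R$-cocontinuous functor between $R$-cocomplete categories is $I$-admissible if and only if it is weakly left-adjoint (respectively, left-polyadjoint).
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose such an $I$ exists. Its units are faithful by (2) and Lemma~\ref{dichotomy}, and $\iota_\Set$ is $R$-cocontinuous by (D2). So Lemma~\ref{separated} applies, and it suffices to contradict its conclusion.

For polyadjoints, let $A = BC_2$. This has wide pushouts, and $A \to 1$ preserves them and is left-polyadjoint. Let $g$ be the regular action, and let $X = 2$. The function in Lemma~\ref{separated} then maps a two-element set to a singleton.

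For weak adjoints, let $A$ be the category of free $C_2$-sets. It has small coproducts, and $C_2$ is weakly terminal. So $A \to 1$ preserves coproducts and is weakly left-adjoint. Let $ga$ be the quotient of $\mathbb N + (\mathbb N \times a \times a)$ by the identifications
\[(n,y,y) \sim n \qquad\qquad (n,y,ty) \sim n+1.\]
This is functorial in $a$. Since the action is free, each element of $ga$ is uniquely represented either by a number $n$, or by a triple $(n,y,y')$ with $y$ and $y'$ in different orbits. In both cases call $n$ its \emph{height}.

A triple of this kind is sent to $n$ by one morphism $a \to C_2$, and to $n+1$ by another. Hence all numbers become equal in $\colim g$, and the sequences $(0,0,0,\dots)$ and $(0,1,2,\dots)$ in $(gC_2)^{\mathbb N}$ have the same image in $(\colim g)^{\mathbb N}$. However, each morphism of $A$ changes heights by at most $1$, and so preserves and reflects boundedness of the heights in a sequence. The two sequences are therefore distinct in $\colim_a (ga)^{\mathbb N}$.
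\end{proof}

This answers the question of \cite[Remark~2.26]{ADL} in the negative. Nevertheless, both adjoint functor theorems follow from Theorem~\ref{main}(1). We claim no novelty for the two statements themselves (see \cite{Kai} and cf.~\cite{Lam,HT,LT}), only for their derivation from a single formal result.

\begin{corollary}[Kainen]\label{kainen}
Let $A$ have small coproducts, and let $f \colon A \to B$ preserve them. Then $f$ is weakly left-adjoint if and only if it satisfies the solution set condition.
\end{corollary}

\begin{proof}
Only sufficiency needs proof. Let $R = \Fam$, and let $WA$ be the category of quotients of representable presheaves on $A$. Left extension, computed in a larger universe, preserves representables and epimorphisms, so it makes $W$ a pseudofunctor. Restriction also preserves epimorphisms. Hence, as in Lemma~\ref{dictionary}(1), a functor is $W$-admissible just when it is weakly left-adjoint. The proof of Lemma~\ref{dictionary}(3), carried out in the larger universe, shows that $f$ is $(R,W)$-cocontinuous.

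Given a family $(b_k)_k$ in $B$, choose a solution set $(fa_{k,i} \to b_k)_i$ for each $k$. The induced morphism $(fa_{k,i})_{k,i} \to (b_k)_k$ is weakly terminal in the comma category $Rf \downarrow (b_k)_k$. So $f$ is $WR$-admissible, and is therefore $W$-admissible by Theorem~\ref{main}(1).
\end{proof}

For polyadjoints, let $\Phi$ be the class for colimits indexed by small groupoids, and $\Psi$ the class for colimits indexed by small \emph{simply connected} categories, i.e.\ connected categories with trivial fundamental group. By Par\'e~\cite{Par}, a category has $\Psi$-colimits just when it has wide pushouts, and a functor from such a category preserves the former just when it preserves the latter. We use the following observation.
\begin{enumerate}
\item[(T)] Let $X \to Y$ be a morphism of diagrams of sets indexed by a simply connected category, and let a group $G$ act on $X$ over $Y$ so that every fibre is a $G$-torsor. Then every fibre of $\lim X \to \lim Y$ is a $G$-torsor.
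\end{enumerate}
Indeed, such a fibre is the limit of a diagram of torsors. Its transition maps are invertible, so the diagram is isomorphic to a constant one.

\begin{lemma}\label{groupoids}
Let $A$ be a locally small category.
\begin{enumerate}
\item For $G \leq \Aut(a)$, the quotient of $A({-},a)/G$ by a group $H$ of its automorphisms is $A({-},a)/G'$, for some $G \trianglelefteq G' \leq \Aut(a)$ with $G'/G \cong H$. Hence $\Phi A$ consists of the small coproducts of presheaves $A({-},a)/G$.
\item For each small presheaf $F$ on $A$, the presheaf $\PP A({-},F)|_{\Psi A}$ lies in $\Phi\Psi A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An automorphism has the form $[m] \mapsto [um]$, where $uG \subseteq Gu$. If its inverse is given by $u'$, then $uu'$ and $u'u$ lie in $G$. So $u$ is invertible and normalises $G$. Let $G'$ consist of those $u$ that induce elements of $H$. For the second claim, groupoid-indexed colimits are coproducts of quotients by groups. A group acting on $\coprod_i A({-},a_i)/G_i$ permutes the summands, which are connected. The quotient is thus the coproduct, over the orbits, of the quotient of a summand by its stabiliser.

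(2) The objects of $\Psi A$ are connected, and $F$ is a small coproduct of connected small presheaves, so we may assume that $F$ is connected. Recall that a small diagram in the category of elements $E$ of $F$ presents $F$ as a colimit of representables just when it is final. Choose such a diagram $J \to E$. Let $G$ be the fundamental group of $E$, and let $\widetilde E \to E$ be the universal covering. The latter is both a discrete fibration and a discrete opfibration. As a fibration, it corresponds to a morphism of presheaves $\widetilde F \to F$ whose fibres are $G$-torsors. As it is an opfibration, the pullback $\widetilde J \to \widetilde E$ of $J \to E$ is final. So $\widetilde J$ is a connected covering of a small category, whence $\widetilde J$ and $G$ are small.

Let $J_0 \subseteq \widetilde E$ be the full image of $\widetilde J$. Each loop in $\widetilde E$ can be contracted using finitely many objects. We may therefore choose small full subcategories $J_0 \subseteq J_1 \subseteq \cdots$ such that each loop in $J_n$ is contractible in $J_{n+1}$. Their union is final, being a full subcategory through which a final functor factors, and it is simply connected. Hence $\widetilde F \in \Psi A$.

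The fibres of $\PP A(S,\widetilde F) \to \PP A(S,F)$ are $G$-torsors for representable $S$, and so, by (T), for all $S \in \Psi A$. Thus $\PP A({-},F)|_{\Psi A} \cong \Psi A({-},\widetilde F)/G$.
\end{proof}

\begin{corollary}\label{poly}
Let $A$ have wide pushouts. A functor $f \colon A \to B$ is left-polyadjoint if and only if it preserves wide pushouts and satisfies the solution set condition.
\end{corollary}

\begin{proof}
By (T), the quotient of a representable by a free action sends $\Psi$-colimits to limits. Since coproducts commute with connected limits in $\Set$, a left polyadjoint preserves $\Psi$-colimits.

Conversely, let $F = B(f{-},b)$. Its category of elements has pushouts, so the full subcategory on a solution set is final, and $F$ is small. By Lemmas~\ref{groupoids}(2) and~\ref{dictionary} and Theorem~\ref{main}(1), $F$ lies in $\Phi A$. It is thus a coproduct of presheaves $A({-},a)/G$, and it remains to show that each action is free. Suppose $gm = m$, for $g \in G$ and $m \colon x \to a$, and form the pushout $a +_x a$ of $m$ along itself. The classes of $(1,1)$ and $(1,g) \colon a +_x a \to a$ in $F(a +_x a)$ agree on both injections, and hence are equal. So $(1,g) = (h,h)$ for some $h \in G$, and $g = 1$.
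\end{proof}

\begin{remark}
The weak adjoint functor theorem of \cite{BLV} has Kainen's as a special case, so Theorem~\ref{no-go} also prevents it from arising in general from a pseudodistributive law. We have not derived its other cases from Theorem~\ref{main}.
\end{remark}

\appendix

\section{The formulation is sharp}

We show that three natural variations on our results are false. In the first two examples, a category is regarded as a 2-category with only identity 2-cells. Lax-idempotent pseudomonads are then reflections, and left adjoints are isomorphisms.

The first example shows that $(R,I)$-cocontinuity can be replaced neither by $(R,1)$-cocontinuity nor by the preservation of left extensions, even when $I$ is locally fully faithful and $R$ distributes over $I$.

\begin{example}\label{five}
Take pointed sets $a,b,c,d,e$, where $a$, $c$, $e$ are singletons and $b$, $d$ have two elements. Let $\K$ have these five objects. Its morphisms are the identities, the pointed bijection $b \to d$, and the constant map $x \to y$ whenever $x$ strictly precedes $y$ alphabetically or $x,y \in \{d,e\}$.

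The full subcategory $\{d,e\}$ is reflective, with reflection $I$ given by $a,c \mapsto e$ and $b \mapsto d$, and $I$ is faithful. The full subcategory $\{a,c,e\}$ is reflective, with reflection $R$ given by $b \mapsto c$ and $d \mapsto e$. Since $I$ carries $\{a,c,e\}$ into itself, $R$ distributes over $I$.

Let $f \colon a \to b$ be the unique morphism. It preserves all left extensions, as the only 1-cell into $a$ is the identity. It is $(R,1)$-cocontinuous, as parallel 1-cells into $b$, or into $c$, are equal. It is $IR$-admissible, as $IRf = 1_e$. But $If \colon e \to d$ is not invertible, so $f$ is not $I$-admissible.
\end{example}

The second shows that the adjoint functor theorem for 1-cells between $R$-cocomplete objects does not imply distributivity.

\begin{example}\label{chain}
On the poset $0 < 1 < 2$, let $R$ and $I$ be the reflections onto $\{0,2\}$ and $\{1,2\}$ respectively. Each 1-cell $f$ between $R$-cocomplete objects is $R$-cocontinuous and satisfies $IRf = If$, so the conclusion of \cite[Theorem~2.16]{ADL} holds. But $I0 = 1$ is not $R$-cocomplete.
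\end{example}

The third shows that the characterisation of distributivity in Corollary~\ref{weights} fails if the size condition is taken to be $(\Phi \cup \Psi)$-admissibility.

\begin{example}
Let $\V = \Set$, and let $\Psi$ and $\Phi$ be the classes for colimits indexed by $BC_2$ and by $BC_3$. An involution that commutes with a $C_3$-action and stabilises an orbit fixes that orbit pointwise. So $\Phi$-colimits commute with $\Psi$-limits (cf.~\cite{BJLS}), and $\Phi$-admissible functors preserve $\Psi$-colimits.

By Lemma~\ref{groupoids}(1), each object of $(\Phi \cup \Psi)A$ has the form $F = A({-},a)/G$ with $|G| = 2^m3^n$. Since finite $3$-groups are soluble, $\Phi A$ consists of exactly those with $m = 0$. Suppose that $A$ is $\Psi$-cocomplete and that $F$ sends $\Psi$-colimits to limits. Let $t \in G$ satisfy $t^2 = 1$, with quotient $q \colon a \to a/t$ in $A$. The class $[1_a]$ is $t$-invariant, so equals $[uq]$ for some $u$. Then $uq \in G$, so $q$ is monic, and $qt = q$ gives $t = 1$. Thus $G$ has odd order and $F \in \Phi A$. Consequently, a functor with $\Psi$-cocomplete domain is $\Phi$-admissible if and only if it preserves $\Psi$-colimits and is $(\Phi \cup \Psi)$-admissible.

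Yet $\Psi$ does not distribute over $\Phi$. The $\Psi$-cocomplete category $A = \Psi(BS_3)$ is equivalent to the full subcategory of $S_3$-sets on $a = S_3$ and $S_3/C_2$. The group $S_3/C_3 \cong C_2$ acts on $A({-},a)/C_3$. A cocone on this action with vertex $F \in \Phi A$ is an element of $Fa$ fixed by $\Aut(a) \cong S_3$. But each such $Fa$ is a transitive $S_3$-set with $6$, $3$, or $2$ elements. So $\Phi A$ is not $\Psi$-cocomplete.
\end{example}

\begin{thebibliography}{BJLS15}
\bibitem[AB26]{AB} F. Abell\'an and T. Blom. \emph{Lax-idempotent monads in homotopy theory}. arXiv:2610.41904 (2026).
\bibitem[ADL24]{ADL} N. Arkor, I. Di Liberti, and F. Loregian. \emph{Adjoint functor theorems for lax-idempotent pseudomonads}. Theory Appl. Categ. 41 (2024). arXiv:2306.10389.
\bibitem[BF99]{BF} M. Bunge and J. Funk. \emph{On a bicomma object condition for KZ-doctrines}. J. Pure Appl. Algebra 143 (1999).
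\bibitem[BJLS15]{BJLS} M. Bjerrum, P. Johnstone, T. Leinster, and W. Sawin. \emph{Notes on commutation of limits and colimits}. Theory Appl. Categ. 30 (2015).
\bibitem[BLV23]{BLV} J. Bourke, S. Lack, and L. Vok\v{r}\'inek. \emph{Adjoint functor theorems for homotopically enriched categories}. Adv. Math. 412 (2023).
\bibitem[HT96]{HT} H. Hu and W. Tholen. \emph{Quasi-coproducts and accessible categories with wide pullbacks}. Appl. Categ. Structures 4 (1996).
\bibitem[Joh02]{Joh} P. T. Johnstone. \emph{Sketches of an Elephant}, vol.~1. Oxford University Press, 2002.
\bibitem[Kai71]{Kai} P. C. Kainen. \emph{Weak adjoint functors}. Math. Z. 122 (1971).
\bibitem[KL00]{KL} G. M. Kelly and S. Lack. \emph{On the monadicity of categories with chosen colimits}. Theory Appl. Categ. 7 (2000).
\bibitem[Koc95]{Koc} A. Kock. \emph{Monads for which structures are adjoint to units}. J. Pure Appl. Algebra 104 (1995).
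\bibitem[Lam88]{Lam} F. Lamarche. \emph{Modelling polymorphism with categories}. PhD thesis, McGill University, 1988.
\bibitem[LT24]{LT} S. Lack and G. Tendas. \emph{Accessible categories with a class of limits}. J. Pure Appl. Algebra 228 (2024). arXiv:2212.07135.
\bibitem[Mac98]{Mac} S. Mac Lane. \emph{Categories for the Working Mathematician}, 2nd ed. Springer, 1998.
\bibitem[Mar97]{Mar} F. Marmolejo. \emph{Doctrines whose structure forms a fully faithful adjoint string}. Theory Appl. Categ. 3 (1997).
\bibitem[MW12]{MW} F. Marmolejo and R. J. Wood. \emph{Kan extensions and lax idempotent pseudomonads}. Theory Appl. Categ. 26 (2012).
\bibitem[Par90]{Par} R. Par\'e. \emph{Simply connected limits}. Canad. J. Math. 42 (1990).
\bibitem[SW78]{SW} R. Street and R. Walters. \emph{Yoneda structures on 2-categories}. J. Algebra 50 (1978).
\bibitem[Tho84]{Tho} W. Tholen. \emph{Pro-categories and multiadjoint functors}. Canad. J. Math. 36 (1984).
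\bibitem[Ulm71]{Ulm} F. Ulmer. \emph{The adjoint functor theorem and the Yoneda embedding}. Illinois J. Math. 15 (1971).
\bibitem[Wal19]{Wal} C. Walker. \emph{Distributive laws via admissibility}. Appl. Categ. Structures 27 (2019). arXiv:1706.09575.
\end{thebibliography}

\end{document}
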